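\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Capture Time Bounds for the Unknown Gambler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cop versus gambler game, a cop walks on a connected $n$-vertex graph while her opponent appears at each step at a vertex drawn from a fixed distribution. Komarov and Winkler showed that the value of this game is exactly $n$ when the cop knows the distribution.

We consider the version in which the distribution is secret. For this version Komarov and Winkler conjectured that expected capture time $3n/2$ is achievable on every connected graph, with the star as the worst case. The best known bounds on the worst case were about $1.082n$ from below and $1.953n$ from above.

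We disprove the conjecture. For every large $n$ we construct an $n$-vertex tree on which the gambler can force expected capture time at least $1.54n$, whereas $3(n+1)/2$ suffices on the star. We also give a strategy that captures the gambler in expected time at most $1.705n$ on every large connected graph. The lower bound comes from putting a price on each time step, and the upper bound from splitting the leaves of a spanning tree into two random batches.
\end{abstract}

\section{Introduction}\label{sec:intro}

Pursuit games on graphs measure how long a searcher with limited mobility needs to find an adversary. In the classical game of cops and robbers~\cite{NW,Quilliot}, both players move along edges and see each other. In the hunter and rabbit game~\cite{ARSSV,BPPSW}, neither player sees the other, and the evader may jump to any vertex.

Komarov and Winkler~\cite{KW} introduced an evader, the \emph{gambler}, who may also jump anywhere but must draw all of his positions independently from one distribution. Their motivating example is a program that moves through a linked list of ports and tries to intercept a hostile packet on arrival. They proved that if the distribution is public, then the expected capture time under optimal play is $n$ on every connected $n$-vertex graph.

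A secret distribution forces the cop to compromise. If it is concentrated on one vertex, she should reach new vertices as quickly as possible. If it is spread over many leaves, she should stay at a leaf, since the steps spent traveling between leaves are wasted. On a star, spending two steps at each leaf gives expected time about $3n/2$ in both cases. Komarov and Winkler conjectured that this is the right bound for all connected graphs. We show that it is not.

\subsection{Problem statement}\label{sec:problem}

Let $G=(V,E)$ be a connected graph with $n\geq 2$ vertices, and let $o\in V$ be the cop's starting vertex. The players choose their strategies independently of each other.
\begin{enumerate}
\item \emph{The gambler} chooses a probability distribution $p=(p_v)_{v\in V}$, called the \emph{gamble}. His positions at times $1,2,\ldots$ are independent samples from $p$.
\item \emph{The cop} chooses a possibly random walk $o=v_0,v_1,v_2,\ldots$, in which consecutive vertices are equal or adjacent.
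\end{enumerate}
The \emph{capture time} $T$ is the first $t\geq 1$ at which the gambler is at $v_t$. The cop observes nothing before capture, so she loses nothing by choosing her walk in advance. We define
\[
\mathsf{val}(G,o):=\inf_{\text{cop strategies}}\ \sup_p\ \E[T],
\qquad
\mathsf{val}(n):=\max_{G,o}\ \mathsf{val}(G,o),
\]
where the maximum is over connected $n$-vertex graphs and starting vertices. The conjecture, posed at the end of~\cite{KW} and restated in~\cite{Geneson}, asserts in its asymptotic form that $\mathsf{val}(n)=(3/2+o(1))n$ and that the star is extremal.

\begin{example}
Let $G$ be the path $u,o,v$. Consider two gamblers: the first picks $u$ or $v$ by a coin toss and stays there, and the second uses the uniform gamble on $\{u,v\}$. The walk that visits $u,o,v,o,u,o,v,\ldots$ at times $1,2,\ldots$ has expected capture time $2$ against the first and $3$ against the second. The walk $u,u,u,\ldots$ reduces the latter to $2$, but with probability $1/2$ it never catches the first gambler.
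\end{example}

\subsection{Main results}\label{sec:results}

The natural baseline is to repeat a depth-first tour of a spanning tree, in a random direction, spending two steps at each leaf. This gives expected capture time at most about $1.97n$~\cite{KW}. Spending the second step at only a random subset of the leaves improves the constant to $1.95335$~\cite{Geneson}. Both strategies visit every leaf in every tour. We do better by also using tours that skip half of the leaves.

\begin{theorem}[Upper bound]\label{thm:upper}
There is an absolute constant $C$ such that for every connected $n$-vertex graph $G$ and every starting vertex $o$,
\[
\mathsf{val}(G,o)\leq 1.7046\,n+C\sqrt n.
\]
\end{theorem}

Our main result is that no strategy brings the constant down to $3/2$, even if the cop may choose where to start.

\begin{theorem}[Lower bound]\label{thm:lower}
For every sufficiently large $n$ there is an $n$-vertex tree $G$, and a random choice of gamble on $G$, against which every walk has expected capture time at least $1.54\,n$. In particular, for every starting vertex $o$,
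\[
\mathsf{val}(G,o)\geq 1.54\,n.
\]
\end{theorem}

We also show that the value of the star is at most $3(n+1)/2$ (Theorem~\ref{thm:star}). Both parts of the conjecture therefore fail by an amount linear in $n$. Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
1.54\,n\leq\mathsf{val}(n)\leq 1.705\,n
\]
for all large $n$. We do not determine the optimal constant.

\subsection{Related work}

Komarov~\cite{Komarov} showed that the value of the cycle is asymptotically $(\frac{e}{e-1}-\frac12)n\approx 1.082n$. Her gambler is uniform on a short random arc, and we borrow this idea of spreading the gamble over a small random region. Geneson~\cite{Geneson} records $1.082n$ and $1.953n$ as the best bounds on $\mathsf{val}(n)$, and we know of no later improvement. Variants with several cops, or with a cop who first observes samples from the gamble, are studied in~\cite{GenesonDist,GQST}.

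A gambler restricted to point masses is the immobile hider of search theory. Running a tour in a random direction is a classical strategy against such a hider~\cite{Gal}, and it was applied to the gambler in~\cite{KW}. Random waiting times at leaves were introduced in~\cite{Geneson}. Our upper bound uses both devices. Games in which a searcher may overlook the hider are surveyed in~\cite{Lidbetter}.

Our lower bound is a Lagrangian relaxation of the constraint that the cop occupies one vertex at a time. Such relaxations are standard in scheduling~\cite{Fisher} and in bandit problems~\cite{Whittle}. The potential function that we use is related to Massey's entropy bound on the expected number of guesses~\cite{Massey}.

\subsection{Organization}

Section~\ref{sec:overview} describes the arguments informally. Section~\ref{sec:star} treats the star, and Section~\ref{sec:survival} collects two lemmas on survival probabilities. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, which can be read on its own.

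\section{Proof Overview}\label{sec:overview}

Two kinds of gambler drive both bounds. A \emph{sitter} uses a point mass. A \emph{diffuse} gambler is uniform on a large set of vertices that is nevertheless a small part of the graph.

\subsection{Upper Bound}

A tour that occupies every vertex twice always catches a sitter, but it misses a diffuse gambler with probability about $e^{-2}$. After a miss, the cop may need a whole further tour to return to the right region. If she splits the leaves into two random batches and tours them separately, she returns to every region more often. The drawback is that she traverses the interior of the tree twice as often per visit to a given leaf, which helps the sitter. Our strategy chooses at random between the two options.

To handle all gambles at once, we use the collision probability $\sigma=\sum_v p_v^2$. We bound each relevant survival probability by an affine function of $\sigma$. It then suffices to check $\sigma=1$ and $\sigma=0$, which correspond to the sitter and the diffuse gambler.

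\subsection{Lower Bound}

\noindent\textbf{The tree.}
On a star, the cop can interleave her visits to different groups of leaves at no cost. We make interleaving expensive by putting each group at the end of a long path. The resulting tree consists of many \emph{brooms} with a common center. The gambler picks a random broom and is either a sitter or diffuse on its leaves.

\medskip
\noindent\textbf{Pricing time.}
The cop may treat different brooms differently and may change her behavior over time. To cover all such walks, we charge her a price for each step, decreasing with time. The total charge does not depend on the walk. It therefore suffices to bound from below the capture time plus the charge, and this can be done separately for each broom.

\medskip
\noindent\textbf{One broom.}
Every new leaf costs the cop a step at its parent, and we set these steps against the sitter. Every visit to the leaves costs two traversals of the path and some steps at the leaves, and we set these against the diffuse gambler. For the latter, the contribution of a visit is at least the drop in a potential function of the probability that he is still free, up to a factor $1-o(1)$. Summing over visits gives the bound.

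\section{Analysis of the Star}\label{sec:star}

Komarov and Winkler evaluated their strategy for the star against the random sitter and the uniform gamble on the leaves. We first check that it works against every gamble. Here and below, $q_v:=1-p_v$.

Both of our cop strategies repeat independent, identically distributed rounds until capture. Suppose that a round lasts $A$ steps in expectation, counting only the steps up to and including a capture, and that the gambler survives it with probability $S<1$. Then
\begin{equation}\label{eq:renewal}
\E[T]=\sum_{j\geq 0}S^jA=\frac{A}{1-S}.
\end{equation}

\begin{theorem}\label{thm:star}
On the $n$-vertex star, the cop can achieve $\E[T]\leq 3(n+1)/2$ against every gamble, from every starting vertex.
\end{theorem}

\begin{proof}
In each round the cop orders all $n$ vertices uniformly at random. For each vertex $v$ in turn she plays a block of three steps: one at the center and then two at $v$. We disregard captures in the first step of a block, which can only increase the capture time.

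Let $I_v$ indicate that the gambler is at $v$ in one of the last two steps of its block. These indicators are independent of each other and of the order, with means $z_v:=2p_v-p_v^2$. Put $X:=\sum_v I_v$. Given $X\geq 1$, the first successful block has expected index $(n+1)/(X+1)$. If $X=0$, then $n$ blocks are played. Hence $A\leq 3(n+1)\,\E[1/(X+1)]$, and by~\eqref{eq:renewal} it suffices to prove that
\begin{equation}\label{eq:star}
\p\{X\geq 1\}-2\,\E\Big[\frac1{X+1}\Big]\geq 0.
\end{equation}
With $X_v:=X-I_v$, we have
\[
\p\{X\geq 1\}=\sum_v z_v\,\E\Big[\frac1{X_v+1}\Big],
\qquad
\E\Big[\frac1{X+1}\Big]=\E\Big[\frac1{X_v+1}-\frac{z_v}{(X_v+1)(X_v+2)}\Big].
\]
Multiply the second identity by $2p_v$, sum over $v$, and subtract from the first. The left side of~\eqref{eq:star} becomes
\[
\sum_v p_v^2\,\E\Big[\frac{2q_v-X_v}{(X_v+1)(X_v+2)}\Big].
\]
Both $2q_v-X_v$ and $1/((X_v+1)(X_v+2))$ are decreasing functions of $X_v$, so their covariance is nonnegative. Moreover, $\E[X_v]\leq 2\sum_{u\neq v}p_u=2q_v$. Each summand is thus nonnegative.
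\end{proof}

\section{Survival Probabilities}\label{sec:survival}

The gambler survives a sequence of $L$ steps at vertices $w_1,\ldots,w_L$ with probability $\prod_{t=1}^L q_{w_t}$, whichever way the sequence is run. The following lemma is a form of the random-direction argument of~\cite{Gal,KW}.

\begin{lemma}\label{lem:reverse}
Suppose that the cop runs a sequence of $L$ steps with survival probability $s$ either forward or backward, according to a fair coin, and stops at capture. Then the expected number of steps played is at most $(L+1)(1+s)/2$.
\end{lemma}

\begin{proof}
Let $F_t$ and $R_t$ be the survival probabilities of the first $t$ and the last $t$ entries of the sequence. The expected number of steps is at most $\frac12\sum_{t=0}^L(F_t+R_{L-t})$. Since $F_tR_{L-t}=s$ and $(1-F_t)(1-R_{L-t})\geq 0$, each summand is at most $1+s$.
\end{proof}

The next lemma provides the affine bounds mentioned in the overview. Its proof is in Appendix~\ref{sec:appendix}.

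\begin{lemma}\label{lem:products}
Let $p$ be a gamble and let $\sigma:=\sum_v p_v^2$. Then
\begin{equation}\label{eq:prod1}
\prod_{v\in V}q_v^2\leq(1-\sigma)e^{-2}.
\end{equation}
Furthermore, for every $W\subseteq V$,
\begin{equation}\label{eq:prod2}
\prod_{v\in W}\frac{2+q_v^2+q_v^3}{4}\ \prod_{v\notin W}e^{-5p_v/4}
\leq(1-\sigma)e^{-5/4}+\frac{\sigma}{2}.
\end{equation}
\end{lemma}

\section{Upper Bound for General Graphs}\label{sec:upper}

\subsection{The strategy}

Fix a spanning tree of $G$ rooted at $o$. Call a vertex a \emph{leaf} if it has no children, and \emph{inner} otherwise. Let $\beta n$ be the number of leaves.

A \emph{sweep} is specified by a set of leaves and a waiting time $d_u\geq 1$ for each leaf $u$ in the set. It is a depth-first tour of the subtree formed by these leaves and all inner vertices, in which each chosen leaf $u$ is occupied for $d_u$ consecutive steps. Its first and last steps are at $o$. The number of times that an inner vertex is occupied is one more than its number of children in the subtree. The number of steps $L$ satisfies
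\begin{equation}\label{eq:length}
L+1=2(1-\beta)n+\sum_u(d_u+1).
\end{equation}
The cop runs every sweep in an independent random direction. Each of her rounds is of one of two types.
\begin{enumerate}
\item \emph{Full round, with probability $1/3$.} She makes one sweep through all the leaves, with all waiting times equal to $2$.
\item \emph{Split round, with probability $2/3$.} She assigns to each leaf a batch in $\{1,2\}$ and a waiting time in $\{2,3\}$, all uniformly and independently. She sweeps batch~$1$ and then batch~$2$. In the first sweep, at each inner vertex that would be occupied only once, she inserts one extra step independently with probability $1/4$.
\end{enumerate}

\subsection{Analysis of the strategy}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a gamble $p$, and put
\[
a_0:=(1-\sigma)e^{-2},\qquad
a_1:=(1-\sigma)e^{-5/4}+\frac\sigma2,\qquad
a_2:=(1-\sigma)e^{-5/2}.
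\]

A full round occupies every vertex at least twice, so by~\eqref{eq:prod1} the gambler survives it with probability at most $a_0$. By~\eqref{eq:length} and Lemma~\ref{lem:reverse}, its expected duration is at most $(2+\beta)(1+a_0)n/2$.

Now consider a split round. Let $L_1$ and $L_2$ be the lengths of its sweeps, including the extra steps. Given the cop's random choices, let $s_1$ be the probability of surviving the first sweep and $s_2$ the probability of surviving both. By Lemma~\ref{lem:reverse}, the expected duration of the round is at most
\begin{equation}\label{eq:split}
\E\Big[(L_1+1)\frac{1+s_1}{2}+(L_2+1)\frac{s_1+s_2}{2}\Big].
\end{equation}

We first bound the survival probabilities. Condition on the batches and waiting times. The inner vertices then contribute independent factors to $s_1$, and the factor of $v$ has mean at most
\[
\max\{q_v^2,\ q_v(1-p_v/4)\}\leq e^{-5p_v/4}.
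\]
Without the conditioning, the factors of the leaves are independent with means $(2+q_v^2+q_v^3)/4$. Thus~\eqref{eq:prod2} gives $\E[s_1]\leq a_1$. In the two sweeps together, every inner vertex is occupied at least three times, since each of its children appears in at least one sweep. Every leaf is occupied two or three times with equal probability. As $q_v^3\leq(q_v^2+q_v^3)/2\leq q_v^2e^{-p_v/2}$, inequality~\eqref{eq:prod1} gives $\E[s_2]\leq a_2$.

Next we bound the lengths. An extra step can occur only at an inner vertex all of whose children are leaves, and it occurs there with probability at most $1/8$. There are at most $\mu n$ such vertices, where $\mu:=\min\{\beta,1-\beta\}$. Hence, by~\eqref{eq:length},
\[
\E[L_1+1]\leq\Big(2-\frac\beta4+\frac\mu8\Big)n,
\qquad
\E[L_2+1]=\Big(2-\frac\beta4\Big)n.
\]
Each $L_i$ is a function of $O(n)$ independent choices, and changing one choice changes it by $O(1)$. Its variance is therefore $O(n)$ by the Efron--Stein inequality (see~\cite{BLM}). Since $s_1,s_2\in[0,1]$, replacing the expectation of each product in~\eqref{eq:split} by the product of the expectations introduces an error of $O(\sqrt n)$, uniformly in $G$ and $p$.

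Averaging over the type of the round, we obtain $A\leq\bar An+O(\sqrt n)$ and $S\leq\bar S$ in~\eqref{eq:renewal}, where
\[
\bar A:=\frac{(2+\beta)(1+a_0)}{6}
+\frac23\Big(2-\frac\beta4\Big)\Big(\frac12+a_1+\frac{a_2}2\Big)
+\frac{\mu(1+a_1)}{24},
\qquad
\bar S:=\frac{a_0+2a_2}{3}.
\]
As $\bar S<1/10$, it remains to show that $\bar A\leq 1.7046\,(1-\bar S)$. Both sides are affine in $\sigma$, so we only need to check the endpoints of $[0,1]$. At $\sigma=1$ we have $\bar S=0$ and
\[
\bar A=\frac53+\frac{\mu}{16}\leq\frac53+\frac1{32}<1.7.
\]
At $\sigma=0$ we have $\bar S<0.09984$. Using $\beta+\mu\leq 1$ and $\mu\leq 1/2$,
\[
\bar A\leq 1.48185+0.0513\,\beta+0.05361\,\mu<1.5344<1.7046\cdot 0.90016. \qedhere
\]
\end{proof}

\section{Lower Bound}\label{sec:lower}

Given $n$, let $r$ be the largest integer with $4r^2<n$, and put $N:=4r^2$. Then $N=(1-o(1))n$. We assume throughout that $n$ is large.

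A \emph{broom} consists of a path on $r$ vertices, whose last vertex is called the \emph{hub}, and $3r$ leaves adjacent to the hub. The other $r-1$ vertices of the path form the \emph{handle}. To construct the tree $G_n$, take $r$ disjoint brooms and join the first vertex of each path to a common center. Attach the remaining $n-N-1$ vertices directly to the center.

The gambler chooses a broom uniformly at random. With probability $4/15$ he is a \emph{sitter}, whose gamble is the point mass at a uniformly random leaf of this broom. With probability $11/15$ he is \emph{diffuse}, and his gamble is uniform on the $3r$ leaves of this broom. Theorem~\ref{thm:lower} follows from the next statement by averaging over the cop's random choices.

\begin{theorem}\label{thm:broom}
Against this random gamble, every walk on $G_n$ satisfies
\[
\frac{\E[T]}{N}\geq\frac{11}{16}\Big(4.15-\ln\frac{33}{16}\Big)-\frac{13}{16}-O(r^{-1/2})
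=1.5429\ldots-O(r^{-1/2}),
\]
with an absolute implied constant.
\end{theorem}

To define the price of time, put $\rho:=16/45$ and $\tau:=15/16$, so that $\rho\tau=1/3$. Let
\[
\lambda(x):=
\begin{cases}
1-\rho x, & 0\leq x\leq 2\tau,\\[2pt]
\rho\tau\,e^{2-x/\tau}, & x\geq 2\tau.
\end{cases}
\]
This function is positive, decreasing, convex and continuously differentiable, with $\lambda'\geq-\lambda/\tau$. For $x,x'\geq 0$ it satisfies
\begin{equation}\label{eq:price}
\lambda(x)\geq 1-\rho x,\qquad
\lambda(x+x')\geq e^{-x'/\tau}\lambda(x),\qquad
\int_0^\infty\lambda=\frac{25}{16}.
\end{equation}
We also define
\[
c(y):=\frac12+\frac{3y}{4},
\qquad
U(b):=\tau b\Big(4.15-\ln\frac b\rho\Big).
\]
A visit to a broom with $3ry$ steps at its leaves takes at least about $4r\,c(y)$ steps. The potential $U$ will be evaluated at the probability that the gambler is diffuse and still free. The following inequality accounts for one such visit, made at time $xN$.

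\begin{lemma}\label{lem:visit}
For all $0<b\leq 11/15$, $y>0$ and $x\geq 0$,
\begin{equation}\label{eq:visit}
b(1-e^{-y})\,x+c(y)\,\lambda(x)\geq U(b)-U(be^{-y}).
\end{equation}
\end{lemma}

For a walk $(v_t)$ and a broom $B$, let $\E_B$ denote expectation conditional on the gambler choosing $B$, and set
\[
\Lambda(B):=\frac{\E_B[T]}{N}+\frac1{4r}\sum_{t\geq 1:\ v_t\in B}\lambda\Big(\frac tN\Big).
\]
From Lemma~\ref{lem:visit} we will derive the following bound.

\begin{lemma}\label{lem:broom}
Suppose that $\E[T]<\infty$. Then every broom $B$ that does not contain $v_1$ satisfies
\[
\Lambda(B)\geq\frac34+U\Big(\frac{11}{15}\Big)-O(r^{-1/2}).
\]
\end{lemma}

The two lemmas are proved in Sections~\ref{sec:visit} and~\ref{sec:onebroom}.

\begin{proof}[Proof of Theorem~\ref{thm:broom}]
We may assume that $\E[T]<\infty$. The brooms are disjoint and $\lambda$ is decreasing, so
\[
\frac1r\sum_B\Lambda(B)
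\leq\frac{\E[T]}{N}+\frac1N\sum_{t\geq 1}\lambda\Big(\frac tN\Big)
\leq\frac{\E[T]}{N}+\frac{25}{16}.
\]
Lemma~\ref{lem:broom} applies to at least $r-1$ brooms, and $\Lambda(B)\geq 0$ for every broom. Therefore
\[
\frac{\E[T]}{N}\geq\frac34+U\Big(\frac{11}{15}\Big)-\frac{25}{16}-O(r^{-1/2}).
\]
Finally, $U(11/15)=\frac{11}{16}\big(4.15-\ln\frac{33}{16}\big)$ and $\ln\frac{33}{16}=0.72391\ldots$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:visit}}\label{sec:visit}

\begin{proof}[Proof of Lemma~\ref{lem:visit}]
The right side of~\eqref{eq:visit} equals
\begin{equation}\label{eq:drop}
\tau b\Big[(1-e^{-y})\Big(4.15-\ln\frac b\rho\Big)-ye^{-y}\Big].
\end{equation}
The left side is affine in $x$ on $[0,2\tau]$. It thus suffices to treat $x\geq 2\tau$ and $x=0$.

\medskip
\noindent\textbf{The case $x\geq 2\tau$.}
Put $m:=b(1-e^{-y})$. The inequality $e^z\geq 1+z$ gives
\[
c(y)\lambda(x)=\tau m\exp\Big(2-\frac x\tau+\ln\frac{\rho\,c(y)}{m}\Big)
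\geq\tau m\Big(3+\ln\frac{\rho\,c(y)}{m}\Big)-mx.
\]
Comparing with~\eqref{eq:drop} and dividing by $\tau m$, we see that it is enough to prove
\begin{equation}\label{eq:entropy}
h(y):=\ln c(y)-\ln(1-e^{-y})+\frac{y}{e^y-1}\geq 1.15.
\end{equation}
Differentiation gives
\[
h'(y)=\frac{y}{y+2/3}\cdot\frac{w(y)}{2\cosh y-2},
\qquad\text{where}\qquad
w(y):=\frac{2\cosh y-2-y^2}{y}-\frac23.
\]
The power series of $\cosh$ shows that $w$ is increasing on $(0,\infty)$. We have $-0.022<w(1.9)<0<w(2)$, so $h$ attains its minimum in $[1.9,2]$. On this interval $2\cosh y-2>4.8$, and hence $h'>-0.005$. Since $h(1.9)>1.151$, the minimum exceeds $1.151-0.0005$. This proves~\eqref{eq:entropy}.

\medskip
\noindent\textbf{The case $x=0$.}
Here the left side of~\eqref{eq:visit} is $c(y)$. The derivative of~\eqref{eq:drop} with respect to $b$ is
\[
\tau\Big[(1-e^{-y})\Big(3.15-\ln\frac b\rho\Big)-ye^{-y}\Big].
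\]
It is positive, because $b/\rho\leq 33/16$ and $1-e^{-y}\geq ye^{-y}$. We may therefore take $b=11/15$. Then~\eqref{eq:drop} is at most
\[
\psi(y):=\frac{11}{16}\big(3.427\,(1-e^{-y})-ye^{-y}\big).
\]
The derivative $\psi'(y)=\frac{11}{16}(2.427+y)e^{-y}$ is decreasing for $y\geq 0$, and
\[
\psi'(1.3)<\frac34<\psi'(1.2)<0.752.
\]
Thus $\psi-c$ attains its maximum in $[1.2,1.3]$, where its derivative is less than $0.002$. As $\psi(1.2)<1.398$ and $c(1.2)=1.4$, this maximum is less than $-0.002+0.0002<0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:broom}}\label{sec:onebroom}

\begin{proof}[Proof of Lemma~\ref{lem:broom}]
Since $\E[T]<\infty$, the walk visits every leaf of every broom, and it makes infinitely many steps at the leaves of each broom. In particular, it leaves $B$ after each entry. We bound two disjoint parts of $\Lambda(B)$, one for each kind of gambler.

\medskip
\noindent\textbf{The sitter.}
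For a leaf $u$ of $B$, let $t_u\geq 1$ be the first time at which the cop is at $u$. Since $v_1\notin B$, we have $t_u\geq 2$, and she is at the hub at time $t_u-1$. Call these $3r$ distinct hub steps \emph{reserved}. The sitter's share of $\E_B[T]/N$, together with the charge for the reserved steps, is
\begin{equation}\label{eq:sitter}
\frac1{3r}\sum_u\Big[\frac4{15}\cdot\frac{t_u}{N}+\frac34\,\lambda\Big(\frac{t_u-1}{N}\Big)\Big]\geq\frac34.
\end{equation}
Here we used $\lambda(x)\geq 1-\rho x$ and $\frac34\rho=\frac4{15}$.

\medskip
\noindent\textbf{The diffuse gambler.}
An \emph{excursion} is a maximal interval of times $t\geq 1$ during which the cop is in $B$. Put $M:=\lceil\sqrt r\,\rceil$. Cut each excursion of length at least $2Mr$ into intervals with lengths in $[Mr,2Mr)$, and leave the shorter excursions whole. Among the resulting intervals, list those that contain a step at a leaf as $J_1,J_2,\ldots$, in order of time. Let $x_iN$ be the first time in $J_i$, and let $\ell_i\geq 1$ be its number of steps at leaves.

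We claim that the number of unreserved steps in $J_i$ is at least
\begin{equation}\label{eq:steps}
\big(1-O(r^{-1/2})\big)(2r+\ell_i).
\end{equation}
If $J_i$ is a whole excursion, the cop crosses the handle in both directions, so there are at least $2(r-1)+\ell_i$ such steps. Otherwise $J_i$ has some length $L\geq Mr$. It then has at least $L-3r$ unreserved steps, and
\[
L-3r\geq\Big(1-\frac5M\Big)(L+2r)\geq\Big(1-\frac5M\Big)(2r+\ell_i).
\]
This proves the claim.

Define $y_i>0$ by $e^{-y_i}=(1-\frac1{3r})^{\ell_i}$. Then $y_i\leq\ell_i/(3r-1)$, so
\[
\frac{2r+\ell_i}{4r}\geq\Big(1-\frac1{3r}\Big)c(y_i).
\]
Moreover, $|J_i|/N<M/(2r)=O(r^{-1/2})$. By~\eqref{eq:price}, every $t\in J_i$ therefore satisfies $\lambda(t/N)\geq(1-O(r^{-1/2}))\lambda(x_i)$. Combining these estimates with~\eqref{eq:steps}, we find that the unreserved steps of $J_i$ contribute at least
\[
(1-\eps)\,c(y_i)\,\lambda(x_i)
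\]
to $\Lambda(B)$, where $0<\eps=O(r^{-1/2})$ depends only on $r$.

Put $b_0:=11/15$ and $b_i:=b_{i-1}e^{-y_i}$. Given that the gambler chose $B$, the probability that he is diffuse and is caught during $J_i$ is $b_{i-1}(1-e^{-y_i})$. On this event $T/N\geq x_i$. Hence the diffuse gambler's share of $\E_B[T]/N$, together with the charge for the unreserved steps, is at least
\[
(1-\eps)\sum_{i\geq 1}\Big[b_{i-1}(1-e^{-y_i})\,x_i+c(y_i)\,\lambda(x_i)\Big]
\geq(1-\eps)\sum_{i\geq 1}\big[U(b_{i-1})-U(b_i)\big],
\]
by Lemma~\ref{lem:visit}. The walk makes infinitely many steps at the leaves of $B$, so $b_i\to 0$ and $U(b_i)\to 0$. The last sum thus equals $U(11/15)$. Adding~\eqref{eq:sitter} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:products}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:products}]
If $\sigma=1$, then $p$ is a point mass and both sides of~\eqref{eq:prod1} vanish. Suppose that $\sigma<1$. Jensen's inequality with weights $p_v$ gives $\sum_v p_v^j\geq\sigma^{j-1}$ for every integer $j\geq 1$. Hence
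\[
-2\sum_v\ln q_v=\sum_{j\geq 1}\frac2j\sum_v p_v^j
\geq 2+\sum_{j\geq 1}\frac{2\sigma^j}{j+1}
\geq 2+\sum_{j\geq 1}\frac{\sigma^j}{j}
=2-\ln(1-\sigma),
\]
which is~\eqref{eq:prod1}.

For~\eqref{eq:prod2}, put $\kappa:=5/4-\ln 2>0$. For $z\in[0,1]$ and $q:=1-z$, define
\[
D(z):=\ln\frac{2+q^2+q^3}{4}+\frac{5z}{4}-\kappa z^2.
\]
Then $D(0)=D(1)=0$, and
\[
D'(z)=\frac{z\,R(q)}{4(2+q^2+q^3)},
\qquad\text{where}\qquad
R(q):=10+2q-5q^2-8\kappa(2+q^2+q^3).
\]
The function $R$ is concave on $[0,1]$, and $R(0)=16\ln 2-10>0$. The set on which $R>0$ is thus an interval starting at $0$. As $z$ runs from $0$ to $1$, the function $D$ is therefore first nonincreasing and then increasing, and so $D\leq 0$ on $[0,1]$.

It follows that the factor of each vertex $v$ on the left side of~\eqref{eq:prod2} is at most $\exp(-5p_v/4+\kappa p_v^2)$. By convexity of the exponential function, the product is at most
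\[
\exp\Big(-\frac54+\kappa\sigma\Big)
=\exp\Big(-\frac54(1-\sigma)-\sigma\ln 2\Big)
\leq(1-\sigma)e^{-5/4}+\frac\sigma2. \qedhere
\]
\end{proof}

\end{document}
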